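\documentclass[nameyear,preprint,review,twocolumn]{autart}

\usepackage{amsmath,mathtools,amssymb}
\usepackage{natbib}

\begin{document}

\begin{frontmatter}

\title{Global Stabilization of Distance-Based Formations from Noisy Range Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies how to steer networked agents from arbitrary initial positions to a formation prescribed by distances. Each agent is an unknown stable linear system, observes only noisy distances to its neighbors in a directed graph, and has no communication channel. A randomized control algorithm with distributed expanding truncations is constructed. The positions are proved to converge almost surely to an exact formation under an extendability condition, which for undirected or strongly connected graphs only says that the formation exists. The condition is necessary for every law that leaves finished subformations at rest. For strongly connected graphs the closed loop is also stable in probability. For regular formations a second choice of parameters gives the rate $t^{-1/2+o(1)}$, whose exponent is optimal.
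\end{abstract}

\end{frontmatter}

\section{Introduction}
Formation control by prescribed distances has been studied extensively, because it requires neither a global positioning system nor a common coordinate frame. For undirected graphs it is shown in \cite{Krick2009} that the gradient law locally stabilizes every infinitesimally rigid formation. In a directed graph only one end of an edge is responsible for its length. The corresponding notion of persistence is introduced in \cite{Hendrickx2007}, and locally stabilizing laws for minimally persistent formations are designed in \cite{Yu2009}. These laws use relative positions. The case where only distances are measured is treated in \cite{CaoYu2011} and \cite{Suttner2018}. All of these convergence results are local.

Much less is known for arbitrary initial positions. The directed triangle is analyzed in \cite{CaoMorse2011}, and triangulated undirected formations in \cite{ChenX2017}. For general graphs the gradient law may stop at a wrong shape. A globally stabilizing modification for planar rigid formations is proposed in \cite{Tian2013}, but errors in its analysis are pointed out in \cite{Trinh2017}. For a directed formation of only four agents, an obstruction to robust global stabilization by smooth memoryless decentralized feedback is established in \cite{Belabbas2013}. Global stabilization of general distance-based formations is listed as an open problem in the survey \cite{Oh2015}. To our knowledge it has remained open, even for undirected graphs and exact measurements.

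Any solution has to overcome three difficulties. An agent whose own distances are correct cannot see that a remote part of the network is stuck. The speed at which the errors can be reduced depends on the geometry of the whole formation, which no agent knows. Finally, the target configurations form a continuum, along which the noise may drive the agents forever.

Difficulties of a similar kind are met in \cite{Feng2017}, where output consensus of unknown Hammerstein and Wiener systems is obtained by the distributed stochastic approximation algorithm with expanding truncations (DSAAWET) of \cite{Lei2015}; see also \cite{Chen2002}. Each agent keeps a truncation number, which fixes its current bounds. The number is increased when a bound is violated, and is raised to the largest number among the neighbors. The agent dynamics are treated as a vanishing noise, and the central step is to prove that the truncations cease. In this way no global constant has to be known.

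In this paper we use this mechanism to solve the global formation problem in the class of randomized time-varying controllers. No rigidity or genericity is assumed for convergence, the graph may be directed, and only noisy distances are observed. Two changes to DSAAWET are needed. First, there is no suitable Lyapunov function, so the stochastic approximation step is replaced by a random trial, and the truncation number controls a tolerance, a search radius, and a deadline. Second, the truncation numbers cannot be transmitted, so they are conveyed by vanishing motions.

Some ingredients are borrowed from other areas. Random search by dissatisfied agents is used for finite constraint satisfaction problems in \cite{Duffy2013} and \cite{Checco2013}, and for learning in games in \cite{Foster2006} and, with a shrinking search radius, in \cite{Germano2007}. Signalling by motion is studied in \cite{Dieudonne2009}. Since deciding whether given distances can be realized is NP-hard (\cite{Saxe1979}), some form of search is to be expected. Our results are asymptotic, and we make no claim that the transient is short.

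Section 2 formulates the problem, and Section 3 defines the control. The observation noises and the random trials are estimated in Section 4. In Section 5 the algorithm is reduced, by means of auxiliary sequences, to one recursion for each strongly connected component. The main theorems are proved in Section 6. Section 7 contains examples, and Section 8 concluding remarks.

\subsection*{Notations}
We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, $\mathbb{B}$ for the closed unit ball of $\mathbb{R}^n$, and $d(x,Z)$ for the distance from a point to a set. For a set $\mathcal{S}$ of agents, $x_{\mathcal{S}}=(x_i)_{i\in\mathcal{S}}$. The indicator of an event is $I_{\{\cdot\}}$, and a maximum over the empty set is zero. The letter $K$ stands for positive constants, which may change from line to line.

\section{Problem Description}
Let $\mathcal{N}=\{1,\cdots,N\}$ be a set of agents moving in $\mathbb{R}^n$. Agent $i$ observes the agents of a set $\mathcal{N}_i\subset\mathcal{N}\setminus\{i\}$, and has to reach a given distance $d_{ij}\ge0$ from each $j\in\mathcal{N}_i$. The sets $\mathcal{N}_i$ define a directed graph $\mathcal{G}$. Undirected graphs are the special case where $j\in\mathcal{N}_i$ implies $i\in\mathcal{N}_j$.

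A chain from $i$ to $j$ is a sequence $i=i_0,\cdots,i_s=j$ with $s\ge0$ and $i_{l+1}\in\mathcal{N}_{i_l}$. Denote by $\mathcal{L}_i$ the set of agents to which there is a chain from $i$. By a component we mean a strongly connected component $\mathcal{C}$ of $\mathcal{G}$. The set $\mathcal{L}_i$ is the same for all $i\in\mathcal{C}$, and the agents of $\mathcal{U}=\mathcal{U}(\mathcal{C})\triangleq\mathcal{L}_i\setminus\mathcal{C}$ are called the leaders of $\mathcal{C}$.

A set $\mathcal{S}$ is closed if $\mathcal{N}_i\subset\mathcal{S}$ for all $i\in\mathcal{S}$. Both $\mathcal{U}$ and $\mathcal{U}\cup\mathcal{C}$ are closed. A realization of a closed set $\mathcal{S}$ is a point $x_{\mathcal{S}}$ with
\[
\|x_i-x_j\|=d_{ij}\quad\forall i\in\mathcal{S},\ j\in\mathcal{N}_i .
\]

Agent $i$ is the system
\begin{equation}\label{Sys}
\xi_{i,t+1}=A_i\xi_{i,t}+B_iu_{i,t},\quad x_{i,t}=o_i+H_i\xi_{i,t},
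\end{equation}
where $u_{i,t}\in\mathbb{R}^n$ is the input and $x_{i,t}\in\mathbb{R}^n$ is the position. The matrices, the dimension of the state, the initial state $\xi_{i,0}$, and the offset $o_i$ are arbitrary and unknown. The observations of agent $i$ are
\begin{equation}\label{Obs}
z_{ij,t}=\|x_{i,t}-x_{j,t}\|+\epsilon_{ij,t},\quad j\in\mathcal{N}_i .
\end{equation}
The usual single integrator $x_{i,t+1}=x_{i,t}+R_iv_{i,t}$, with an unknown orthogonal frame $R_i$, is covered. It suffices to apply $v_{i,t}=u_{i,t}-u_{i,t-1}$ with $u_{i,-1}=0$, which gives $x_{i,t+1}=x_{i,0}+R_iu_{i,t}$.

The following conditions are used, the last one only for the optimal rate.
\begin{itemize}
\item[A1:] The eigenvalues of $A_i$ lie in the open unit disk, and $G_i\triangleq H_i(I-A_i)^{-1}B_i$ is nonsingular, $i\in\mathcal{N}$.
\item[A2:] For each component $\mathcal{C}$, every realization of $\mathcal{U}$ extends to a realization of $\mathcal{U}\cup\mathcal{C}$. For $\mathcal{U}=\emptyset$ this means that $\mathcal{C}$ has a realization.
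\item[A3:] For each $i$ and $j\in\mathcal{N}_i$, the variables $\epsilon_{ij,t}$, $t\ge1$, are uncorrelated, with $\mathbb{E}\epsilon_{ij,t}=0$ and $\mathbb{E}\epsilon_{ij,t}^2\le\nu<\infty$. The noises are independent of the random numbers drawn by the agents.
\item[A4:] For each component $\mathcal{C}$ and each realization $(x^0_{\mathcal{U}},x^0_{\mathcal{C}})$ of $\mathcal{U}\cup\mathcal{C}$, the Jacobian of
\[
F:\ x_{\mathcal{C}}\mapsto\big(\|x_i-x_j\|^2\big)_{i\in\mathcal{C},\,j\in\mathcal{N}_i},
\]
with $x_{\mathcal{U}}=x^0_{\mathcal{U}}$ held fixed, attains its maximal rank at $x^0_{\mathcal{C}}$.
\end{itemize}

If $\mathcal{G}$ is undirected or strongly connected, then no component has leaders, and A2 says only that the prescribed formation exists. Condition A2 is a global counterpart of the constraint consistency of \cite{Hendrickx2007}. Condition A4 holds for a strongly connected graph all of whose realizations are infinitesimally rigid.

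The formation problem is to choose $u_{i,t}$ from the time $t$, the numbers $d_{ij}$, the observations $z_{ij,s}$ with $j\in\mathcal{N}_i$ and $s\le t$, and private random numbers, so that for all offsets and initial states
\begin{equation}\label{Goal}
x_{i,t}\xrightarrow[t\to\infty]{}x_i^0\ \text{ a.s. }\forall i\in\mathcal{N},
\end{equation}
where $x^0$ is a realization of $\mathcal{N}$, which may depend on the sample. The agents know neither $N$, nor $\mathcal{G}$, nor $\nu$, nor the distances assigned to other agents.

Set $h_i(u)\triangleq o_i+G_iu$ and $g\triangleq\max_i\|G_i\|$. By A1, $h_i$ is a bijection of $\mathbb{R}^n$, and $\|A_i^s\|\le K\lambda^s$ for some $\lambda\in(0,1)$. Solving \eqref{Sys}, we obtain
\begin{equation}\label{StateBound}
\|\xi_{i,t}\|\le K\big(\|\xi_{i,0}\|+\max_{s<t}\|u_{i,s}\|\big)
\end{equation}
and, for any $u\in\mathbb{R}^n$ and $t\ge\tau$,
\begin{align}\label{Track}
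\|x_{i,t}-h_i(u)\|\le{}&K\lambda^{t-\tau}(\|\xi_{i,\tau}\|+\|u\|)\notag\\
&+K\max_{\tau\le s<t}\|u_{i,s}-u\|.
\end{align}

\section{Control algorithm}
Time is divided into stages $k=1,2,\cdots$. For $1\le\sigma\le k$ we need a tolerance $\delta(\sigma,k)$, a radius $r(\sigma,k)$, and a batch size $b_k$. They are given by one of two schedules, the same for all agents.

Schedule I:
\[
\delta(\sigma,k)=e^{-k/\sqrt{\sigma}},\ \ r(\sigma,k)=\sigma e^{-k/\sigma},\ \ b_k=\lceil e^{k}\rceil .
\]
Schedule II:
\[
\delta(\sigma,k)=e^{\sigma-k},\ \ r(\sigma,k)=\sigma e^{\sigma-k},\ \ b_k=\lceil e^{\sqrt{k}}\rceil .
\]
In both cases set $a_k=ke^{-k}$ and $m_k=\lceil k^5b_ke^{2k}\rceil$. The number $\theta_k\triangleq b_k^{-1/(2nN)}$ is used only in the analysis.

\textbf{Periods.} A period of stage $k$ consists of $m_k$ steps $\tau,\cdots,\tau+m_k-1$, during which every input is constant. The average of $z_{ij,\tau+1},\cdots,z_{ij,\tau+m_k}$ is called the reading of the period.

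\textbf{Blocks.} A block of stage $k$ consists of an opening period and $k^2$ further periods. Agent $i$ enters it with a base input $w_i$ and with a flag that is down. The agent is either idle or active. An idle agent applies $w_i$ throughout and keeps its flag down.

An active agent applies $w_i$ in the opening period, obtains the readings $\hat z_{ij}$, and then possibly raises its flag, by a rule given below. In each further period it applies
\begin{equation}\label{Dither}
w_i+a_k\eta_i\,I_{\{\text{its flag is up}\}},
\end{equation}
where $\eta_i$ is a fresh random point of $\mathbb{B}$. At the end of such a period it raises its flag if, for some $j\in\mathcal{N}_i$, the reading differs from $\hat z_{ij}$ by more than $e^{-k}$. A flag is never lowered within a block.

\textbf{Stages.} Agent $i$ begins stage $k$ with a truncation number $\sigma_{i,k}\le k$ and a center $c_{i,k}\in\mathbb{R}^n$, where $\sigma_{i,1}=1$ and $c_{i,1}=0$. The stage has two parts.

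The first part consists of $k-1$ blocks, in which all agents are active and $w_i=c_{i,k}$. In the $s$th block, agent $i$ raises its flag after the opening period if $\sigma_{i,k}>s$. It then sets
\begin{equation}\label{SigmaPrime}
\sigma'_{i,k}=1+\#\{\text{blocks ending with its flag up}\}.
\end{equation}

The second part consists of $k$ batches of $b_k$ blocks each. All agents are active at first. In the first block $w_i=c_{i,k}$. In block $b>1$, an agent that is still active takes
\begin{equation}\label{Trial}
w_i=c_{i,k}+r(\sigma'_{i,k},k)\,\zeta_{i,b},
\end{equation}
where $\zeta_{i,b}$ is a fresh random point of $\mathbb{B}$. An active agent fails the test, and raises its flag after the opening period, if
\begin{equation}\label{Test}
\max_{j\in\mathcal{N}_i}|\hat z_{ij}-d_{ij}|>\delta(\sigma'_{i,k},k).
\end{equation}
If it ends a block with its flag down, it \emph{accepts} its current base input $w_i$. If it has not accepted by the end of batch number $\sigma'_{i,k}$, it is \emph{truncated}. In either case it sets
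\begin{align}
c_{i,k+1}&=w_iI_{\{\text{accepts}\}}+c_{i,k}I_{\{\text{truncated}\}},\label{Center}\\
\sigma_{i,k+1}&=\sigma'_{i,k}+I_{\{\text{truncated}\}},\label{Sigma}
\end{align}
and is idle, with base input $c_{i,k+1}$, for the rest of the stage.

All random points are independent and uniformly distributed on $\mathbb{B}$. For the analysis we suppose that they are drawn, and that readings are taken, whether or not they are used. By construction
\begin{equation}\label{Monotone}
\sigma_{i,k}\le\sigma'_{i,k}\le\sigma_{i,k+1},\qquad\sigma'_{i,k}\le k .
\end{equation}

The idea is as follows. An agent with a raised flag shakes slightly. Those who observe it notice this and shake in turn, so a block computes a logical OR along the chains. The first part of a stage therefore carries out the maximum rule of DSAAWET, and the second part searches near the centers for a better configuration.

A truncation enlarges the radius relative to the tolerance, which eventually compensates for the unknown geometry. It also slows the decay of the tolerance, or enlarges it by a constant factor, and postpones the deadline. A component thus eventually tolerates the residual motion of its leaders. Repeated truncations make the search global. The next lemma records these properties.

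\begin{lem}\label{Schedule}
For both schedules the following assertions hold.

i) For $1\le\sigma\le k$ we have $e^{-k}\le\delta(\sigma,k)\le1$, $\delta(\sigma,k)\le3\delta(\sigma,k+1)$, $r(\sigma,k)\le k$, and
\[
\sum_{l\ge k}r(\sigma,l)\le2\sigma r(\sigma,k).
\]
The radius increases in $\sigma$ and decreases in $k$, and $r(k-s,k)\to\infty$ as $k\to\infty$ for each fixed $s\ge0$. If $k\ge3\sigma$, then $\delta(\sigma,k)\le\delta(\sigma+1,k+1)$.

ii) Let $K>0$, $\sigma_0\ge1$, and $\alpha\in(0,1]$, with $\alpha=1$ for Schedule II. There is $\sigma^*>\sigma_0$ such that for all $k\ge\sigma\ge\sigma^*$
\begin{align*}
Kr(\sigma_0,k)&\le\delta(\sigma,k),\\
K\delta(\sigma,k)^{\alpha}&\le r(\sigma,k),\\
K\theta_kr(\sigma,k)&\le\delta(\sigma,k).
\end{align*}
\end{lem}
\begin{pf}
For Schedule I, the bound on the sum follows from $1-e^{-1/\sigma}\ge1/(2\sigma)$. The last claim of i) follows from $(1+1/k)^2\le1+1/\sigma$ for $k\ge3\sigma$. The rest of i) is immediate.

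In ii), consider Schedule I. The first inequality holds once $\sqrt\sigma\ge2\sigma_0$ and $e^{\sigma/(2\sigma_0)}\ge K\sigma_0$. The second holds once $\sigma\ge K$ and $\sqrt\sigma\ge1/\alpha$. In the third, the ratio of the left side to the right side is at most $Kke^{-k/(4nN)}$ once $\sqrt\sigma\ge4nN$. For Schedule II the three ratios are at most $K\sigma_0e^{\sigma_0-\sigma}$, $K/\sigma$, and $Kke^{-\sqrt k/(2nN)}$, respectively. Since $k\ge\sigma$, all these ratios are below one for large $\sigma$. \qed
\end{pf}

From $r(\sigma,k)\le k$ we get $\|c_{i,k}\|\le k^2$. Hence, up to the end of stage $k$,
\begin{equation}\label{InputBound}
\|u_{i,t}\|\le3k^2 .
\end{equation}
Stage $k$ has at most $2kb_k$ blocks and at most $4k^3b_k$ periods, and its timetable is deterministic.

\section{Properties of noises}
Divide the $k^2$ further periods of each block into $k$ groups of $k$ consecutive periods. Stage $k$ is called \emph{good} if $k\ge N$ and the following three statements are true.
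\begin{itemize}
\item[R1:] In every period, the reading of $j$ at $i$ differs by at most $e^{-k}/4$ from $\|h_i(u_i)-h_j(u_j)\|$, where $u_i$ and $u_j$ are the inputs applied in that period.
\item[R2:] For all $i$ and $j\in\mathcal{N}_i$, every group of every block contains a period whose random point $\eta_j$ satisfies
\begin{equation}\label{Seen}
\big|\,\|h_i(w_i)-h_j(w_j+a_k\eta_j)\|-\hat z_{ij}\big|>2e^{-k}.
\end{equation}
\item[R3:] For every batch and all $p_1,\cdots,p_N\in\frac12\mathbb{B}$, the batch contains a block $b$ with $\|\zeta_{i,b}-p_i\|\le\theta_k$ for all $i$.
\end{itemize}

\begin{lem}\label{Good}
Assume A1 and A3. Then $\mathbb{P}(\text{stage }k\text{ is not good})\le K/k^2$ for all $k$. The constant does not depend on the offsets, and is uniform for bounded $\nu$ and bounded initial states. In particular, almost surely all but finitely many stages are good.
\end{lem}
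\begin{pf}
The error in R1 is the sum of a transient and an average of noises. By \eqref{StateBound}, \eqref{Track}, and \eqref{InputBound}, the transient is at most $Kk^2/m_k$, which is below $e^{-k}/8$ for large $k$. By Chebyshev's inequality, the average of the noises exceeds $e^{-k}/8$ in absolute value with probability at most $64\nu e^{2k}/m_k$. Summing over periods and pairs of agents, we see that for large $k$, R1 fails with probability at most $256\nu N^2/k^2$.

For R2, condition on the history up to the end of the opening period of a block. Then $w_i$, $w_j$, and $\hat z_{ij}$ are fixed, and $h_j(w_j+a_k\eta_j)$ is uniform on an ellipsoid of volume $|\det G_j|a_k^n\omega_n$, where $\omega_n$ is the volume of $\mathbb{B}$. This ellipsoid lies in a ball of radius $ga_k$.

Inequality \eqref{Seen} fails only if this point lies in a fixed spherical shell of thickness at most $4e^{-k}$. Surface area is monotone on convex bodies, so the part of any sphere inside the ball has area at most $n\omega_n(ga_k)^{n-1}$. Hence \eqref{Seen} fails with conditional probability at most
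\[
\frac{4e^{-k}ng^{n-1}}{|\det G_j|\,a_k}\le\frac{K}{k}.
\]
The random points of a group are independent. So R2 fails with probability at most $2N^2k^2b_k(K/k)^k$, which is $O(k^{-2})$ because $b_k\le2e^k$.

For R3, take a $\theta_k/2$-net of $\frac12\mathbb{B}$ with at most $(3/\theta_k)^n$ points. Fix one net point for each agent. In a given block, every $\zeta_{i,b}$ lies within $\theta_k/2$ of its net point with probability $(\theta_k/2)^{nN}=2^{-nN}b_k^{-1/2}$. Therefore R3 fails with probability at most
\[
k\,3^{nN}b_k^{1/2}\exp\big(-2^{-nN}b_k^{1/2}\big),
\]
which is $O(k^{-2})$ because $b_k\ge e^{\sqrt k}$.

Enlarging $K$ takes care of small $k$. The last assertion follows from the Borel--Cantelli lemma. \qed
\end{pf}

\begin{lem}\label{Flags}
In any block of a good stage, an active agent $i$ ends with its flag up if and only if there is a chain of active agents from $i$ to an agent that raised its flag after the opening period.
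\end{lem}
\begin{pf}
If an agent and all its neighbors apply their base inputs, then by R1 its readings differ from those of the opening period by at most $e^{-k}/2$. So after the opening period a flag can be raised only if the flag of a neighbor is already up, and that neighbor is active. This proves necessity.

Conversely, let $i$ be active, and let $j\in\mathcal{N}_i$ have its flag up at the beginning of a group. Consider the period of this group provided by R2. If the flag of $i$ is still down, then $i$ applies $w_i$, and by \eqref{Seen} and R1 its reading differs from $\hat z_{ij}$ by more than $e^{-k}$. So the flag of $i$ is up at the end of the group. The chain can be chosen with at most $N-1$ links, and there are $k\ge N$ groups. This proves sufficiency. \qed
\end{pf}

\section{Auxiliary sequences}
As in \cite{Feng2017}, the individual truncation numbers are replaced by a common one. Here this is done for each component separately, because a component has no influence on its leaders. For a component $\mathcal{C}$ with leaders $\mathcal{U}$ define
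\[
\overline{\sigma}_{\mathcal{C},k}\triangleq\max_{j\in\mathcal{U}\cup\mathcal{C}}\sigma_{j,k}.
\]
For inputs $v_{\mathcal{C}}$ and $v_{\mathcal{U}}$ define the steady-state error
\[
E(v_{\mathcal{C}};v_{\mathcal{U}})\triangleq\max_{i\in\mathcal{C},\,j\in\mathcal{N}_i}\big|\,\|h_i(v_i)-h_j(v_j)\|-d_{ij}\big|.
\]

\begin{lem}\label{Aux}
Let stage $k$ be good, let $\mathcal{C}$ be a component, and write $\delta=\delta(\overline{\sigma}_{\mathcal{C},k},k)$.

i) $\sigma'_{i,k}=\overline{\sigma}_{\mathcal{C},k}$ for all $i\in\mathcal{C}$.

ii) The agents of $\mathcal{C}$ either all accept in the same block or are all truncated. Accordingly we say that $\mathcal{C}$ accepts or is truncated, and
\begin{equation}\label{AuxRec}
\sigma_{i,k+1}=\overline{\sigma}_{\mathcal{C},k}+I_{\{\mathcal{C}\text{ is truncated}\}}\quad\forall i\in\mathcal{C}.
\end{equation}

iii) If $\mathcal{C}$ accepts, then $E(c_{\mathcal{C},k+1};c_{\mathcal{U},k+1})\le2\delta$.

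iv) Suppose that in a block of the second part $\mathcal{C}$ is active, $\mathcal{U}$ is idle, and $E(w_{\mathcal{C}};c_{\mathcal{U},k+1})\le\delta/2$. Then $\mathcal{C}$ accepts in this block.
\end{lem}
\begin{pf}
By Lemma~\ref{Flags}, the $s$th block of the first part ends with the flag of $i\in\mathcal{C}$ up exactly when $\overline{\sigma}_{\mathcal{C},k}>s$. This gives i), and shows that $\sigma'_{j,k}\le\sigma'_{i,k}$ for $j\in\mathcal{L}_i$.

Next we show by induction on the blocks of the second part that the set of idle agents is closed. It is empty at first. Suppose it is closed when a block begins. Then a chain ending at an active agent contains only active agents. By Lemma~\ref{Flags}, an active agent $i$ ends the block with its flag up exactly when some active agent of $\mathcal{L}_i$ fails the test.

Consequently, if $i$ accepts, then every active $j\in\mathcal{L}_i$ accepts too, since $\mathcal{L}_j\subset\mathcal{L}_i$. If $i$ is truncated, then the deadline of every $j\in\mathcal{L}_i$ has been reached. So the set of idle agents remains closed. The agents of $\mathcal{C}$ have the same set $\mathcal{L}_i$ and the same deadline, and ii) follows.

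In the block where $\mathcal{C}$ accepts, every $j\in\mathcal{U}\cup\mathcal{C}$ is idle or accepts, and thus has base input $c_{j,k+1}$. No agent of $\mathcal{C}$ fails the test. Since $e^{-k}\le\delta$, iii) follows from R1.

In the situation of iv), R1 gives $|\hat z_{ij}-d_{ij}|\le3\delta/4$ for all $i\in\mathcal{C}$ and $j\in\mathcal{N}_i$. So no active agent of $\mathcal{U}\cup\mathcal{C}$ fails the test, and $\mathcal{C}$ accepts. \qed
\end{pf}

\section{Convergence of algorithm}
In Lemmas~\ref{ErrorBound}--\ref{Finite} we assume A1--A3, and also A4 if Schedule II is used.

We need the \L ojasiewicz inequality in the following form (\cite{Bochnak1998}, Corollary 2.6.7). If $f_1$ and $f_2$ are continuous semialgebraic functions on a compact semialgebraic set and $f_1^{-1}(0)\subset f_2^{-1}(0)$, then $|f_2|^m\le K|f_1|$ on this set for some $K$ and some integer $m\ge1$.

In the next two lemmas we fix a component $\mathcal{C}$ and inputs $v_{\mathcal{U}}$ such that $(h_j(v_j))_{j\in\mathcal{U}}$ is a realization of $\mathcal{U}$. By A1 and A2 the closed set
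\[
Z\triangleq\{v_{\mathcal{C}}:E(v_{\mathcal{C}};v_{\mathcal{U}})=0\}
\]
is nonempty.

\begin{lem}\label{ErrorBound}
There are $K_0>0$ and $\alpha\in(0,1]$ such that
\[
d(v_{\mathcal{C}},Z)\le K_0E(v_{\mathcal{C}};v_{\mathcal{U}})^{\alpha}\quad\text{if }E(v_{\mathcal{C}};v_{\mathcal{U}})\le9 .
\]
Under A4 one may take $\alpha=1$. If $\mathcal{U}=\emptyset$, the constants do not depend on the offsets.
\end{lem}
\begin{pf}
The maps $h_i$ are affine bijections, so we may work with the positions $x_i=h_i(v_i)$, and regard $E$ and $Z$ as defined in these coordinates.

If $\mathcal{U}\ne\emptyset$, there is a chain from each agent of $\mathcal{C}$ to a leader, whose position is fixed. Hence $X\triangleq\{x_{\mathcal{C}}:E\le9\}$ is compact. If $\mathcal{U}=\emptyset$, then $E$ and $d(\cdot,Z)$ are invariant under translations. In this case we include in the definition of $X$ that one chosen agent is at the origin, and $X$ is again compact. Both $E$ and $d(\cdot,Z)$ are continuous and semialgebraic, and they have the same zeros. The \L ojasiewicz inequality gives the assertion with $\alpha=1/m$.

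Assume A4, and let $y\in Z\cap X$. The rank of the Jacobian of $F$ is maximal at $y$, hence constant near $y$. By the constant rank theorem, $F$ is a linear projection in suitable local coordinates. So for $x$ near $y$,
\[
d(x,Z)\le K\|F(x)-F(y)\|\le KE(x).
\]
Finitely many such open neighborhoods cover $Z\cap X$. On the rest of $X$, the function $E$ is bounded away from zero and $d(\cdot,Z)$ is bounded. Thus $\alpha=1$ is possible. \qed
\end{pf}

\begin{lem}\label{Accept}
For each integer $\sigma_0\ge1$ there is an integer $\sigma^*>\sigma_0$ with the following property. Let stage $k$ be good, let $\sigma\triangleq\overline{\sigma}_{\mathcal{C},k}\ge\sigma^*$, and suppose that for all $j\in\mathcal{U}$
\begin{equation}\label{Leaders}
\sigma'_{j,k}\le\sigma_0,\quad\|c_{j,k+1}-v_j\|\le2\sigma_0r(\sigma_0,k).
\end{equation}

i) If $d(c_{\mathcal{C},k},Z)\le r(\sigma,k)/2$, then $\mathcal{C}$ accepts.

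ii) If $E(c_{\mathcal{C},k};v_{\mathcal{U}})\le9\delta(\sigma,k)$, then $\mathcal{C}$ accepts.

iii) If $\mathcal{C}$ accepts, then $E(c_{\mathcal{C},k+1};v_{\mathcal{U}})\le9\delta(\sigma,k+1)$.
\end{lem}
\begin{pf}
Write $\delta=\delta(\sigma,k)$ and $r=r(\sigma,k)$. By Lemma~\ref{Schedule} ii) we can choose $\sigma^*$ so that
\begin{gather}
2g\sigma_0r(\sigma_0,k)\le\delta/4,\qquad 2g\theta_kr\le\delta/4,\label{Choice1}\\
K_0(9\delta)^{\alpha}\le r/2 .\label{Choice2}
\end{gather}
By \eqref{Leaders} and \eqref{Choice1}, replacing $v_{\mathcal{U}}$ with $c_{\mathcal{U},k+1}$ changes $E$ by at most $\delta/4$.

To prove i), take $v_{\mathcal{C}}\in Z$ with $\|v_i-c_{i,k}\|\le r/2$ for all $i\in\mathcal{C}$. Consider batch number $\sigma$, the last one before the deadline of $\mathcal{C}$. Since $\sigma>\sigma_0$, the leaders are idle throughout this batch, and it is not the first batch. By R3, it contains a block $b$ with
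\[
\|\zeta_{i,b}-(v_i-c_{i,k})/r\|\le\theta_k\quad\forall i\in\mathcal{C}.
\]
If $\mathcal{C}$ has not accepted earlier, then in this block $\|w_i-v_i\|\le\theta_kr$ by \eqref{Trial}. Hence
\[
E(w_{\mathcal{C}};c_{\mathcal{U},k+1})\le2g\theta_kr+\delta/4\le\delta/2,
\]
and $\mathcal{C}$ accepts by Lemma~\ref{Aux} iv).

By Lemma~\ref{ErrorBound} and \eqref{Choice2}, the hypothesis of ii) implies that of i).

Finally, if $\mathcal{C}$ accepts, then Lemma~\ref{Aux} iii) gives
\[
E(c_{\mathcal{C},k+1};v_{\mathcal{U}})\le2\delta+\delta/4\le9\delta(\sigma,k+1). \quad\qed
\]
\end{pf}

We can now show that the truncations cease.

\begin{lem}\label{Finite}
Consider a sample for which all but finitely many stages are good. For every agent $i$, the sequence $\sigma_{i,k}$ is eventually equal to a finite number $\sigma_i$. The centers converge to a limit $u_i^0$, with
\begin{equation}\label{CenterRate}
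\|c_{i,k}-u_i^0\|\le2\sigma_ir(\sigma_i,k)
\end{equation}
for large $k$, and $(h_i(u_i^0))_{i\in\mathcal{N}}$ is a realization of $\mathcal{N}$.
\end{lem}
\begin{pf}
\textbf{Step 1:} Let $\mathcal{S}$ be a closed set on which the truncation numbers are bounded. We show that all assertions hold on $\mathcal{S}$.

By \eqref{Sigma} and \eqref{Monotone}, for $i\in\mathcal{S}$ and large $k$ we have $\sigma_{i,k}=\sigma'_{i,k}=\sigma_i$, and agent $i$ accepts. Then $\|c_{i,k+1}-c_{i,k}\|\le r(\sigma_i,k)$, and Lemma~\ref{Schedule} i) gives convergence together with \eqref{CenterRate}. Since $\delta(\sigma_i,k)\to0$, Lemma~\ref{Aux} iii) shows that $(h_i(u_i^0))_{i\in\mathcal{S}}$ is a realization of $\mathcal{S}$.

\textbf{Step 2:} It remains to prove boundedness. Order the components so that each comes after those containing its leaders, and argue by induction. Let $\mathcal{C}$ be a component whose leaders have bounded truncation numbers.

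By Step 1 we may apply Lemma~\ref{Accept} with $v_{\mathcal{U}}=u^0_{\mathcal{U}}$ and with $\sigma_0$ the largest of $1$ and the numbers $\sigma_j$, $j\in\mathcal{U}$. Condition \eqref{Leaders} then holds for all large $k$.

Suppose that the truncation numbers on $\mathcal{C}$ are unbounded, so that $\overline{\sigma}_{\mathcal{C},k}\to\infty$. Choose $k_1$ such that for all $k\ge k_1$ the stage is good, \eqref{Leaders} holds, and $\overline{\sigma}_{\mathcal{C},k}\ge\sigma^*$. Since $\sigma^*>\sigma_0$, \eqref{AuxRec} gives
\begin{equation}\label{BarRec}
\overline{\sigma}_{\mathcal{C},k+1}=\overline{\sigma}_{\mathcal{C},k}+I_{\{\mathcal{C}\text{ is truncated}\}},\quad k\ge k_1 .
\end{equation}

Assume first that $\mathcal{C}$ accepts in some stage $k\ge k_1$. Then $\overline{\sigma}_{\mathcal{C},k+1}=\overline{\sigma}_{\mathcal{C},k}$, and by Lemma~\ref{Accept} iii) and ii), $\mathcal{C}$ accepts in stage $k+1$ as well. Repeating the argument, we find that $\overline{\sigma}_{\mathcal{C},k}$ is constant from then on. This is a contradiction.

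So $\mathcal{C}$ is truncated in every stage $k\ge k_1$. By \eqref{Center} and \eqref{BarRec}, $c_{\mathcal{C},k}$ is constant and $\overline{\sigma}_{\mathcal{C},k}=k-s$ for a fixed $s\ge0$. By Lemma~\ref{Schedule} i), $r(k-s,k)\to\infty$. Hence the hypothesis of Lemma~\ref{Accept} i) is satisfied for large $k$, and $\mathcal{C}$ accepts. This is again a contradiction. \qed
\end{pf}

\begin{thm}\label{Main}
Assume A1--A3, and apply the algorithm \eqref{Dither}--\eqref{Sigma} with Schedule I. For all offsets and initial states, almost surely there are only finitely many truncations, \eqref{Goal} holds, and
\[
\|x_{i,t}-x_i^0\|=O(t^{-\gamma})\quad\forall i\in\mathcal{N}
\]
for some sample-dependent $\gamma>0$. If A4 also holds and Schedule II is used, the same is true with every $\gamma<1/2$.
\end{thm}
\begin{pf}
By Lemma~\ref{Good}, Lemma~\ref{Finite} applies almost surely. Set $x_i^0=h_i(u_i^0)$ and $\sigma=\max_i\sigma_i$. By \eqref{CenterRate}, for large $k$ all inputs of agent $i$ in stages $k-1$ and $k$ lie within
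\[
\rho_k\triangleq(2\sigma+1)r(\sigma,k-1)+a_{k-1}
\]
of $u_i^0$. Let $t$ belong to stage $k$, and apply \eqref{Track} with $u=u_i^0$ and with $\tau$ the beginning of stage $k-1$. In view of \eqref{StateBound} and \eqref{InputBound},
\[
\|x_{i,t}-x_i^0\|\le Kk^2\lambda^{m_{k-1}}+K\rho_k=O(\rho_k).
\]
This proves \eqref{Goal}.

Moreover, $t\le\sum_{l\le k}4l^3b_lm_l$. For Schedule I we have $t\le e^{4k+o(k)}$ and $\rho_k=O(ke^{-k/\sigma})$, so we may take $\gamma=1/(5\sigma)$. For Schedule II we have $t\le e^{2k+o(k)}$ and $\rho_k=O(ke^{-k})$, so any $\gamma<1/2$ will do. \qed
\end{pf}

The exponent $1/2$ cannot be improved. For two single integrators on a line with Gaussian noises, their relative position is its unknown initial value plus a displacement determined by the inputs. Driving the error to zero thus amounts to estimating a scalar parameter from at most $2t$ observations, each of bounded Fisher information.

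The next theorem complements global convergence by stability.

\begin{thm}\label{Stable}
Assume A1--A3, and also A4 if Schedule II is used. Let $\mathcal{G}$ be strongly connected. For every $\varepsilon>0$ there is $\beta>0$ such that, if $\nu\le\beta$, $\|\xi_{i,0}\|\le\beta$, and
\[
\big|\,\|x_{i,0}-x_{j,0}\|-d_{ij}\big|\le\beta\quad\forall i\in\mathcal{N},\ j\in\mathcal{N}_i,
\]
then
\[
\mathbb{P}\Big(\sup_{t}\max_{i}\|x_{i,t}-x_{i,0}\|>\varepsilon\Big)\le\varepsilon .
\]
\end{thm}
\begin{pf}
Here $\mathcal{C}=\mathcal{N}$ and $\mathcal{U}=\emptyset$, so we drop them from the notation. Let $\sigma^*$ be given by Lemma~\ref{Accept} with $\sigma_0=1$. It does not depend on the offsets.

Take $\beta\le1$. By Lemma~\ref{Good} we can fix $k_0\ge3\sigma^*$, independently of $\beta$ and as large as we please, such that with probability at least $1-\varepsilon/2$ all stages $k\ge k_0$ are good.

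As long as no flag has been raised, all inputs are zero, and each reading differs from $d_{ij}$ by at most $K\beta$ plus an average of noises. There are finitely many readings before stage $k_0$. So for small $\beta$, with probability at least $1-\varepsilon/2$, all of them lie within $e^{-k_0}/2$ of the prescribed distances, and no flag is raised before stage $k_0$. Then $\overline{\sigma}_{k_0}=1$ and $c_{k_0}=0$. Decreasing $\beta$ if necessary, we also have $E(0)\le9\delta(1,k_0)$.

On the intersection of these two events we claim that
\begin{equation}\label{Invariant}
\overline{\sigma}_k\le\sigma^*,\quad E(c_k)\le9\delta(\overline{\sigma}_k,k)\quad\forall k\ge k_0 .
\end{equation}
Suppose this holds at $k$. If the agents accept, it holds at $k+1$ by Lemma~\ref{Aux} iii) and $\delta(\sigma,k)\le3\delta(\sigma,k+1)$. If they are truncated, then $\overline{\sigma}_k<\sigma^*$ by Lemma~\ref{Accept} ii). The centers do not change, and $\delta(\overline{\sigma}_k,k)\le\delta(\overline{\sigma}_k+1,k+1)$ because $k\ge3\sigma^*$. This proves \eqref{Invariant}.

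It follows that for all $i$ and $t$
\[
\|u_{i,t}\|\le\sum_{k\ge k_0}r(\sigma^*,k)+a_{k_0}.
\]
The right side tends to zero as $k_0\to\infty$. By \eqref{Sys} and \eqref{StateBound}, the assertion follows on choosing first $k_0$ large and then $\beta$ small. \qed
\end{pf}

Finally we show that A2 cannot be relaxed. Say that a control law \emph{leaves finished subformations at rest} if it has the following property. Whenever the agents of a closed set start from a realization with zero states and observe without noise, their inputs remain zero.

\begin{thm}\label{Necessary}
Let the graph and the distances be given. A control law that leaves finished subformations at rest, and achieves \eqref{Goal} whenever A1 and A3 hold, exists if and only if A2 holds.
\end{thm}
\begin{pf}
Under A2 the algorithm with Schedule I achieves \eqref{Goal} by Theorem~\ref{Main}. If a closed set starts as described, all its readings equal the prescribed distances and none of its agents ever raises a flag. Each of them accepts the input zero in every stage.

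Conversely, suppose that a realization $x_{\mathcal{U}}$ does not extend to $\mathcal{U}\cup\mathcal{C}$. Take $o_j=x_j$ and $\xi_{j,0}=0$ for $j\in\mathcal{U}$, and let all noises vanish. The leaders never move, so the limit in \eqref{Goal} would be an extension of $x_{\mathcal{U}}$. This is impossible. \qed
\end{pf}

\section{Examples}
No simulation is reported, because the stages grow exponentially long. Instead we illustrate the scope of the theorems in four cases.

Case 1. Let $\mathcal{G}$ be connected and undirected, and let the $d_{ij}$ be read off any configuration $p$ in $\mathbb{R}^n$. Then A2 holds, and Theorems~\ref{Main} and \ref{Stable} apply with Schedule I. The framework may be flexible, degenerate, or redundantly constrained, and the agents may start on a line or at a single point. If the framework is globally rigid, the limit is congruent to $p$.

Condition A4 holds for almost every $p$. Indeed, the points where the Jacobian of $F$ has less than its maximal rank are mapped onto a semialgebraic set of dimension less than that rank. The preimage of this set is semialgebraic with empty interior, hence of measure zero.

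Case 2. Let $n=2$ and
\[
\mathcal{N}_1=\{2,4\},\quad\mathcal{N}_2=\mathcal{N}_4=\{3\},\quad\mathcal{N}_3=\{1\}.
\]
This is the formation with two cycles studied in \cite{Belabbas2013}. The graph is strongly connected. If the distances describe two nondegenerate triangles, then every realization is infinitesimally rigid, so A2 and A4 hold. With Schedule II the closed loop is stable in probability and converges globally at the rate $t^{-1/2+o(1)}$. There is no conflict with \cite{Belabbas2013}, since our controller is randomized and has memory.

Case 3. Let $n=2$, $\mathcal{N}_1=\emptyset$, and $\mathcal{N}_2=\{1\}$. Let each further agent observe two earlier agents that are joined by an edge, with the three distances satisfying the triangle inequalities. Each component is a single agent, A2 holds, and Theorem~\ref{Main} applies.

Case 4. Let $n=2$, $\mathcal{N}_1=\emptyset$, $\mathcal{N}_2=\{1\}$, $\mathcal{N}_3=\{2\}$, and $\mathcal{N}_4=\{1,3\}$, with $d_{21}=d_{32}=1$ and $d_{43}=1/4$. The choice $d_{41}=1/4$ forces $\|x_1^0-x_3^0\|\le1/2$, while $d_{41}=2$ forces $\|x_1^0-x_3^0\|\ge7/4$. Both formations exist, and both violate A2. Agents $1$, $2$, and $3$ have the same information in the two problems, so no law whatsoever solves both. For general directed graphs, realizability alone is therefore not enough.

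\section{Conclusions}
Distance-based formations have been shown to be globally attainable by agents that have unknown stable dynamics, observe only noisy ranges, and have no communication channel. For undirected and strongly connected graphs, the only requirement on the formation is that it exists, and the closed loop is stable in probability. For general directed graphs, the extendability condition A2 is sufficient, and it is necessary among laws that leave finished subformations at rest. The proof rests on truncation numbers that are equalized by a maximum rule and cease to grow, as in DSAAWET.

The controller uses a common clock and random numbers, its transient may be very long, and collisions are not excluded. It would be of interest to remove the common clock, to prove stability when there are several components, and to attain the optimal rate and cover the degenerate formations with a single schedule.

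\small
\begin{thebibliography}{99}

\bibitem[Belabbas (2013)]{Belabbas2013}
Belabbas, M.-A. (2013). On global stability of planar formations. {\it IEEE Trans. Autom. Control,} 58(8), 2148-2153.

\bibitem[Bochnak {\em et al.} (1998)]{Bochnak1998}
Bochnak, J., Coste, M., \& Roy, M.-F. (1998). {\it Real Algebraic Geometry.} Springer, Berlin.

\bibitem[Cao, Morse {\em et al.} (2011)]{CaoMorse2011}
Cao, M., Morse, A. S., Yu, C., Anderson, B. D. O., \& Dasgupta, S. (2011). Maintaining a directed, triangular formation of mobile autonomous agents. {\it Communications in Information and Systems,} 11(1), 1-16.

\bibitem[Cao, Yu and Anderson (2011)]{CaoYu2011}
Cao, M., Yu, C., \& Anderson, B. D. O. (2011). Formation control using range-only measurements. {\it Automatica,} 47(4), 776-781.

\bibitem[Checco and Leith (2013)]{Checco2013}
Checco, A., \& Leith, D. J. (2013). Learning-based constraint satisfaction with sensing restrictions. {\it IEEE Journal of Selected Topics in Signal Processing,} 7(5), 811-820.

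\bibitem[Chen (2002)]{Chen2002}
Chen, H.-F. (2002). {\it Stochastic Approximation and Its Applications.} Kluwer, Dordrecht.

\bibitem[Chen {\em et al.} (2017)]{ChenX2017}
Chen, X., Belabbas, M.-A., \& Ba\c{s}ar, T. (2017). Global stabilization of triangulated formations. {\it SIAM Journal on Control and Optimization,} 55(1), 172-199.

\bibitem[Dieudonn\'e {\em et al.} (2009)]{Dieudonne2009}
Dieudonn\'e, Y., Dolev, S., Petit, F., \& Segal, M. (2009). Deaf, dumb, and chatting asynchronous robots. In {\it Principles of Distributed Systems (OPODIS),} 71-85.

\bibitem[Duffy {\em et al.} (2013)]{Duffy2013}
Duffy, K. R., Bordenave, C., \& Leith, D. J. (2013). Decentralized constraint satisfaction. {\it IEEE/ACM Trans. Networking,} 21(4), 1298-1308.

\bibitem[Feng and Chen (2017)]{Feng2017}
Feng, W., \& Chen, H.-F. (2017). Output consensus of networked Hammerstein and Wiener systems. {\it arXiv:1711.00246.}

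\bibitem[Foster and Young (2006)]{Foster2006}
Foster, D. P., \& Young, H. P. (2006). Regret testing: Learning to play Nash equilibrium without knowing you have an opponent. {\it Theoretical Economics,} 1, 341-367.

\bibitem[Germano and Lugosi (2007)]{Germano2007}
Germano, F., \& Lugosi, G. (2007). Global Nash convergence of Foster and Young's regret testing. {\it Games and Economic Behavior,} 60(1), 135-154.

\bibitem[Hendrickx {\em et al.} (2007)]{Hendrickx2007}
Hendrickx, J. M., Anderson, B. D. O., Delvenne, J.-C., \& Blondel, V. D. (2007). Directed graphs for the analysis of rigidity and persistence in autonomous agent systems. {\it International Journal of Robust and Nonlinear Control,} 17, 960-981.

\bibitem[Krick {\em et al.} (2009)]{Krick2009}
Krick, L., Broucke, M. E., \& Francis, B. A. (2009). Stabilisation of infinitesimally rigid formations of multi-robot networks. {\it International Journal of Control,} 82(3), 423-439.

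\bibitem[Lei and Chen (2015)]{Lei2015}
Lei, J., \& Chen, H.-F. (2015). Distributed stochastic approximation algorithm with expanding truncations: Algorithm and applications. {\it arXiv:1410.7180.}

\bibitem[Oh {\em et al.} (2015)]{Oh2015}
Oh, K.-K., Park, M.-C., \& Ahn, H.-S. (2015). A survey of multi-agent formation control. {\it Automatica,} 53, 424-440.

\bibitem[Saxe (1979)]{Saxe1979}
Saxe, J. B. (1979). Embeddability of weighted graphs in $k$-space is strongly NP-hard. In {\it Proc. 17th Allerton Conference,} 480-489.

\bibitem[Suttner and Sun (2018)]{Suttner2018}
Suttner, R., \& Sun, Z. (2018). Formation shape control based on distance measurements using Lie bracket approximations. {\it SIAM Journal on Control and Optimization,} 56(6), 4405-4433.

\bibitem[Tian and Wang (2013)]{Tian2013}
Tian, Y.-P., \& Wang, Q. (2013). Global stabilization of rigid formations in the plane. {\it Automatica,} 49(5), 1436-1441.

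\bibitem[Trinh {\em et al.} (2017)]{Trinh2017}
Trinh, M. H., Pham, V. H., Park, M.-C., Sun, Z., Anderson, B. D. O., \& Ahn, H.-S. (2017). Comments on ``Global stabilization of rigid formations in the plane''. {\it Automatica,} 77, 393-396.

\bibitem[Yu {\em et al.} (2009)]{Yu2009}
Yu, C., Anderson, B. D. O., Dasgupta, S., \& Fidan, B. (2009). Control of minimally persistent formations in the plane. {\it SIAM Journal on Control and Optimization,} 48(1), 206-233.

\end{thebibliography}

\end{document}
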